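\documentclass{webofc}
\usepackage[varg]{txfonts}
\usepackage{hyperref}
\begin{document}
\title{Non-prompt photons in photon-triggered jet observables for arbitrary jet energy loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Photons calibrate jet energy loss in heavy-ion collisions, but an isolation cut also accepts bremsstrahlung from hard quarks. Recent \textsc{JETSCAPE} simulations found that these non-prompt photons matter at large momentum imbalance $x_{J\gamma}$ and at small azimuthal separation $\Delta\phi$. That finding rests on one medium model and carries large statistical errors. We obtain both contributions in closed form, for $p-p$ collisions and for $Pb-Pb$ collisions with an arbitrary energy-loss distribution, at order $\alpha\alpha_s^2$ and at leading power in the angular cuts. The yield at $x_{J\gamma}>1$ is a charge-weighted dijet spectrum times an explicit weight, which we prove to be monotonic for the ATLAS and CMS cuts. This gives optimal upper and lower bounds on its suppression in terms of the dijet suppression alone. In a typical example the two bounds differ by $4$--$6\%$. The yield at small $\Delta\phi$ has a medium-independent shape, with a cusp at the isolation radius. For $x_{J\gamma}\gg1$ we remove the small-angle expansion and derive the azimuthal distribution with all interference terms. For a wide photon acceptance, its near--away asymmetry is proportional to the difference between quark and gluon jet suppression.}
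\maketitle

\section{Introduction}
\label{sec:intro}

A jet crossing the quark-gluon plasma (QGP) loses energy, while a photon from the same hard scattering escapes unchanged. The photon therefore records the momentum with which the jet started \cite{Wang}, and photon-triggered jets have become a standard probe of the QGP \cite{CMS,ATLAS,ATLAS2j}. This calibration assumes that the photon is prompt. Experiments limit the energy in a cone around it, but a photon radiated by a quark at a larger angle passes that test. The recoiling jet is then harder than the photon.

The \textsc{JETSCAPE} Collaboration compared inclusive events with prompt-photon events and found non-prompt excesses at large $x_{J\gamma}$ and small $\Delta\phi$ \cite{JSproc,JSlong}. Related effects are known in photon-hadron correlations \cite{Zhang,Qin}. Perturbative calculations include such photons numerically, through next-to-next-to-leading order in $p-p$ collisions \cite{Belghobsi,NNLO} and with particular energy-loss models in $Pb-Pb$ collisions \cite{Dai,Chen}. Reference~\cite{Dai} also remarked that, for jets harder than the photon, tagged and inclusive suppression can be compared. To our knowledge, no quantitative relation between them that holds for every energy-loss model has been given.

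Here we derive such a relation and show that it is optimal, Eq.~(\ref{eq:main}). We also determine what the medium can and cannot change in the azimuthal correlation, Eqs.~(\ref{eq:near}) and (\ref{eq:asym}). The ingredients are standard: the narrow-cone expansion \cite{GV,Catani,Becher}, the soft-photon theorem \cite{Low} and quenching weights \cite{BDMS}. The work is analytic, and every number quoted is an evaluation of a displayed formula.

\section{Calculating photon-triggered jets}
\label{sec:model}

Let $k$ and $p$ be the transverse momenta of the photon and the observed jet, and write $x=x_{J\gamma}=p/k$ and $\delta=\pi-\Delta\phi$. The photon has rapidity $|\eta|<Y$. It is isolated if less than $E_{\rm iso}$ lies within a distance $R$ of it. We consider away-side jets with $(x-1)k>E_{\rm iso}$ and near-side jets with $p>E_{\rm iso}$. Both first occur at order $\alpha\alpha_s^2$, in final states with a photon and two massless partons.

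We compare these states with dijet events $a+b\to1+2$ at transverse momentum $E$. The label $B$ stands for the flavors and the rapidities $y_1,y_2$, and $\sum_B$ includes the rapidity integrals. Parton 1 gives the observed jet and lies in the jet acceptance, unless stated otherwise. Electric charges are denoted by $Q_i$. The medium enters through three assumptions.
\begin{enumerate}
\item[(i)] The photon is emitted as in vacuum. A photon of $80$~GeV emitted at an angle above $0.3$, in an event with $x\ge1.5$, forms within $0.2$~fm$/c$.
\item[(ii)] Each parton yields at most one jet, with the same direction and with $p\le E$. The probability density $P_B(p|E)$ is arbitrary and includes the average over production points and medium histories. It does not depend on the photon except through $B$ and $E$.
\item[(iii)] Isolation is decided by the hard partons before energy loss.
\end{enumerate}
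Assumption (iii) omits lost energy that drifts into the cone. It also omits quarks inside the cone that are degraded below $E_{\rm iso}$. The second effect only adds triggers, so it cannot invalidate a lower bound on the yield.

The two- and three-body cross sections are
\begin{equation}
d\sigma_B={\cal L}\,|M_2|^2\,d^2p_1\,dy_1\,dy_2,\qquad
d\sigma={\cal L}\,|M_3|^2\,d^2p_1\,dy_1\,dy_2\,\frac{k\,dk\,d\eta\,d\phi}{16\pi^3},
\label{eq:ps}
\end{equation}
where ${\cal L}=x_af_a\,x_bf_b/(16\pi^2\hat s^2)$ and $\phi$ is the photon azimuth. Let $\Delta\eta$ and $\psi$ be the rapidity and azimuthal separations of the photon from parton 2, and let $\theta^2=\Delta\eta^2+\psi^2$. Set $z=k/E$ and $\bar z=1-z$. For small $\theta$, momentum conservation gives parton 2 the transverse momentum $\bar zE$ and fixes $\delta=\bar z|\psi|$. In this limit
\[
|M_3|^2\simeq 8\pi\alpha Q_2^2\,\frac{1+\bar z^2}{z}\,\frac{|M_2|^2}{2p_\gamma\cdot p_2},\qquad 2p_\gamma\cdot p_2\simeq k\bar zE\,\theta^2 .
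\]
Using $|d\phi|=\bar z\,|d\psi|$ in Eq.~(\ref{eq:ps}) gives
\begin{equation}
d\sigma=d\sigma_B\;\frac{\alpha Q_2^2}{2\pi}\,(1+\bar z^2)\,\frac{dk}{k}\,\frac{d\Delta\eta\,d\psi}{\pi\theta^2},
\label{eq:coll}
\end{equation}
with the dijet evaluated at $y_2=\eta$. This pole is what we call the non-prompt contribution. It is gauge invariant, and it is absent when the photon comes from a $2\to2$ prompt process.

Both observables require the integral of Eq.~(\ref{eq:coll}) over a strip $|\psi|<sR$ with the cone removed. At $|\psi|=uR$, the $\Delta\eta$ integral of $1/\theta^2$ is $2\arcsin(u)/(uR)$ for $u<1$ and $\pi/(uR)$ for $u>1$. Hence
\begin{equation}
\Lambda(s)\equiv\int\limits_{|\psi|<sR,\ \theta>R}\!\!\frac{d\Delta\eta\,d\psi}{\pi\theta^2}
=\frac4\pi\int_0^s\frac{du}{u}\,\arcsin\min(u,1).
\label{eq:Lambda}
\end{equation}
Since $\int_0^1 du\,\arcsin(u)/u=\frac\pi2\ln2$, we have $\Lambda(s)=2\ln 2s$ for $s\ge1$. The same cone geometry occurs for soft gluons in Ref.~\cite{Hatta}.

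The error is controlled as follows. At fixed $k$, $\eta$, $E>k$ and $y_1$, the exact integrand is a smooth function of $(\Delta\eta,\psi)$ divided by $\theta^2$. Its linear Taylor terms cancel over any region symmetric about the photon, and the rest is bounded. The rapidity range is finite because $x_{a,b}\le1$. The additive correction to $\Lambda$ is therefore of the order of the strip width, $sR$.

\section{Results and discussion}
\label{sec:results}

We treat the two observables of Ref.~\cite{JSproc} in turn, first without energy loss and then with it. The standard cut is $\delta<\delta_0=\pi/8$, with $R=0.3$ for ATLAS and $R=0.4$ for CMS \cite{CMS,ATLAS}.

\subsection{Photon-jet transverse momentum imbalance}

A prompt photon balances its jet at lowest order, so the region $x>1$ directly exposes other sources. The natural reference for this region is the dijet spectrum weighted by the squared charge of the unobserved parton. Define
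\begin{equation}
\Sigma_0(E)=\sum_{B:\,|y_2|<Y}Q_2^2\,\frac{d\sigma_B}{dE},\qquad
\mu(E,p)=\sum_{B:\,|y_2|<Y}Q_2^2\,P_B(p|E)\,\frac{d\sigma_B}{dE},
\end{equation}
and $\Sigma(p)=\int dE\,\mu(E,p)$. Thus $\Sigma_0$ and $\Sigma$ are the unquenched and quenched spectra, and neither involves a photon. Apart from isospin and nuclear parton distributions, which can be kept in both, $\Sigma_0$ is the $p-p$ spectrum. Assumption (ii) states that $\mu=0$ for $p>E$ and that $\int dp\,\mu(E,p)\le\Sigma_0(E)$.

The azimuthal cut selects the strip $|\psi|<\delta_0/\bar z$. Equations~(\ref{eq:coll}) and (\ref{eq:Lambda}) then give
\begin{equation}
\frac{d\sigma}{dk\,dp}=\frac{\alpha}{2\pi k}\int_p^\infty dE\;h(E/k)\,\mu(E,p),\qquad
h(E/k)=(1+\bar z^2)\,\Lambda\!\left(\frac{\delta_0}{\bar zR}\right).
\label{eq:tail}
\end{equation}
Without a medium this is $(\alpha/2\pi k)\,h(x)\,\Sigma_0(p)$. Table~\ref{tab:h} shows that $h$ varies slowly, so the non-prompt tail is nearly a copy of the dijet spectrum.

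\begin{table}[htb]
\centering
\caption{The weight $h(x)$ of Eq.~(\ref{eq:tail}) for $\Delta\phi>7\pi/8$.}
\label{tab:h}
\begin{tabular}{lcccc}
\hline
$x$ & $1.5$ & $2$ & $3$ & $\infty$\\
\hline
$R=0.3$ (ATLAS) & $4.58$ & $4.14$ & $3.95$ & $3.85$\\
$R=0.4$ (CMS) & $3.94$ & $3.42$ & $3.12$ & $2.70$\\
\hline
\end{tabular}
\end{table}

Reference~\cite{JSproc} suggested that the azimuthal cut limits the difference between inclusive and prompt-photon events. Equation~(\ref{eq:tail}) shows how weakly it acts: for $\delta_0\ge\bar zR$ it enters only through a logarithm. For $\delta_0\ll\bar zR$, the pole term and the remainder are both linear in $\delta_0$, and their ratio stays of order $1/R$. Tightening the cut therefore cannot make the tail predominantly prompt.

Equation~(\ref{eq:tail}) also avoids the statistical cost of inclusive events. A dijet event emits an accepted photon with probability $\alpha Q_2^2h/2\pi\sim10^{-3}$ per unit $\ln k$. Assigning this probability as a weight lets every simulated dijet with a quark partner contribute.

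The size of the $p-p$ tail can be bounded without knowing the parton distributions. Compare each prompt process with the QCD process that has the same initial state and a quark or antiquark in place of the photon. They carry the same parton distributions and the same factor $e_q^2$. Let $v=-(p_q-p_2)^2/\hat s$ and $w=1-v$, where $p_q$ is the incoming quark momentum. With couplings removed, the Born matrix elements \cite{Owens} give
\begin{align*}
\frac{qg\to qg}{qg\to\gamma q}&=\frac{(1+w^2)\,[\,v^{-2}+4/(9w)\,]}{(1+v^2)/(3v)}=\frac{(1+w^2)(9w+4v^2)}{3vw(1+v^2)}>5,\\
\frac{q\bar q\to q\bar q}{q\bar q\to\gamma g}&\ge\frac{\frac49\,[(1+w^2)/v^2+(1+v^2)/w^2]}{8(v^2+w^2)/(9vw)}\ge\frac{1+(v^2+w^2)/2}{2vw}\ge\frac52 .
\end{align*}
The first line follows from
\[
19\,[(1+w^2)(9w+4v^2)-15vw(1+v^2)]=v^2(19v-16)^2+694v^2-969v+342,
\]
in which the last three terms have negative discriminant. In the second line we summed over quark and antiquark partners, dropped the positive annihilation and interference terms, and used $2(v^4+w^4)\ge(v^2+w^2)^2$. All other channels add to $\Sigma_0$. If $\sigma_C(p)$ and $\sigma_A(p)$ are the Born Compton and annihilation photon spectra in the same acceptance, then
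\begin{equation}
\frac{d\sigma^{pp}}{dk\,dp}\ \ge\ \frac{\alpha_s}{2\pi k}\,h(x)\left[5\,\sigma_C(p)+\frac52\,\sigma_A(p)\right].
\label{eq:floor}
\end{equation}
For a Compton spectrum falling as $p^{-5}$, with $\alpha_s=0.12$ and $R=0.3$, this is $dN/dx\gtrsim0.06$ per prompt photon-jet pair at $x=1.5$. A prompt-photon sample misses this contribution.

We now turn to $Pb-Pb$ collisions. The key property is that \emph{$h(x)$ decreases on $x>1$ whenever $\delta_0/R\le e/2\simeq1.36$}. This covers ATLAS, where $\delta_0/R=1.31$, and CMS, where it is $0.98$. To prove it, put $s=\delta_0/(\bar zR)$. The condition $dh/d\bar z\le0$ reads
\[
\frac{\Lambda(s)}{s\Lambda'(s)}\le\frac{1+\bar z^2}{2\bar z^2}.
\]
For $s\le1$, the function $\Lambda'(s)=4\arcsin(s)/(\pi s)$ increases. The left side is then at most one, while the right side is at least one. For $s\ge1$, the left side equals
\[
\ln\frac{2\delta_0}{R}+\ln\frac1{\bar z}\ \le\ 1+\frac12\left(\frac1{\bar z^2}-1\right)=\frac{1+\bar z^2}{2\bar z^2}.
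\]
Since $\bar z$ increases with $E/k$, the claim follows.

Only $E\ge p$ contributes to Eq.~(\ref{eq:tail}), so $h(\infty)\le h(E/k)\le h(x)$ under the integral. Let $I(x)$ be the ratio of the quenched to the unquenched non-prompt cross section. For every medium,
\begin{equation}
\frac{h(\infty)}{h(x)}\,\frac{\Sigma(p)}{\Sigma_0(p)}\ \le\ I(x)\ \le\ \frac{\Sigma(p)}{\Sigma_0(p)} .
\label{eq:point}
\end{equation}
At $x=2$ the factor $h(\infty)/h(x)$ is $0.93$ for ATLAS and $0.79$ for CMS.

The lower bound can be sharpened, because only a limited number of partons start at large $E$. For a threshold $p_0>k+E_{\rm iso}$, define $E_*$ by $\int_{E_*}^\infty\Sigma_0\,dE=\int_{p_0}^\infty\Sigma\,dp$. Our main result is
\begin{equation}
\int_{E_*}^\infty dE\,h(E/k)\,\Sigma_0(E)\ \le\ \frac{2\pi k}{\alpha}\int_{p_0}^\infty dp\,\frac{d\sigma}{dk\,dp}\ \le\ \int_{p_0}^\infty dp\,h(p/k)\,\Sigma(p).
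\label{eq:main}
\end{equation}
The upper bound is the integral of the upper bound in Eq.~(\ref{eq:point}). For the lower bound we use the bathtub argument \cite{LiebLoss}. Let $m(E)=\int_{p_0}^\infty dp\,\mu(E,p)$. This function vanishes for $E<p_0$, satisfies $0\le m\le\Sigma_0$, and has integral $\int_{E_*}^\infty\Sigma_0\,dE$. In particular $E_*\ge p_0$. The middle expression in Eq.~(\ref{eq:main}) minus the left one is therefore
\[
\int_{p_0}^\infty dE\,\big[h(E/k)-h(E_*/k)\big]\,\big[m(E)-\Sigma_0(E)\,\Theta(E-E_*)\big].
\]
Both brackets are non-negative below $E_*$ and non-positive above it. The integral is thus non-negative, which proves Eq.~(\ref{eq:main}).

\emph{Neither bound can be improved using $\Sigma_0$ and $\Sigma$ alone.} The lower one is attained by the deterministic loss $E\to p(E)$ with $\int_{p(E)}^\infty\Sigma=\int_E^\infty\Sigma_0$, which is the quantile map of Ref.~\cite{Brewer}. When $\Sigma\le\Sigma_0$, the upper one is attained by a medium that leaves a jet intact with probability $\Sigma(E)/\Sigma_0(E)$ and otherwise absorbs it. Each of these reproduces the whole spectrum $\Sigma(p)$ at $p>k$, and each saturates its bound for all $p_0$ at once.

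As an example, take $\Sigma_0\propto E^{-5}$ and $\Sigma=\Sigma_0/2$, so that $E_*=2^{1/4}p_0$. The suppression of the yield above $x_0=p_0/k$ then lies between $H(2^{1/4}x_0)/[2H(x_0)]$ and $1/2$, where $H(x_0)=4\int_1^\infty du\,u^{-5}h(x_0u)$. For $x_0=1.5$, the pair $H(2^{1/4}x_0),\,H(x_0)$ is $4.09,\,4.25$ for ATLAS and $3.33,\,3.55$ for CMS. Every medium with this dijet suppression thus gives
\[
0.48\le I\le0.50\quad\text{(ATLAS)},\qquad 0.47\le I\le0.50\quad\text{(CMS)}.
\]
At this accuracy, the non-prompt tail tests a model almost entirely through its dijet suppression.

These intervals measure the dependence on the medium and do not include the error of the angular expansion. The parameter $\delta_0/\bar z$ is not small near $x=1.5$. The remainder, which includes prompt photons accompanied by two jets, is not computed here at finite $x$. It cancels, up to terms of order $R_2^2$, in the difference between yields with isolation radii $R_1<R_2\le\delta_0$. That difference comes from the annulus $R_1<\theta<R_2$ only, and obeys Eq.~(\ref{eq:tail}) with
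\[
h\ \to\ 2\,(1+\bar z^2)\ln(R_2/R_1).
\]
This weight increases with $E$, so Eq.~(\ref{eq:main}) holds with both inequalities reversed and remains optimal. It is the form of the result best suited to a precise test.

\subsection{Photon-jet azimuthal correlation}

A jet at small $\Delta\phi$ travels alongside the photon, which cannot happen in a $2\to2$ prompt process. At leading power this jet is the quark that radiated the photon. The two excesses of Ref.~\cite{JSproc} thus come from the same three-body process, observed through one parton or the other.

Let $E'=E-k$ be the initial momentum of the quark and $P'_B(p|E')$ its energy-loss distribution. Now $\Delta\phi=|\psi|$, and the jet acceptance applies to $y_2$. Integrating Eq.~(\ref{eq:coll}) over $\Delta\eta$ gives
\begin{equation}
\frac{d\sigma}{dk\,dp\,d\Delta\phi}=\frac{2\alpha}{\pi^2k}\,\frac{\arcsin\min(\Delta\phi/R,1)}{\Delta\phi}
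\sum_{B:\,|y_2|<Y}Q_2^2\int dE'\,(1+\bar z^2)\,P'_B(p|E')\,\frac{d\sigma_B}{dE}.
\label{eq:near}
\end{equation}
The angular dependence factors out. It is the same for every photon momentum, jet threshold and medium, which accounts for the similar trends found in $p-p$ and $Pb-Pb$ collisions \cite{JSproc}. The distribution rises by a factor $\pi/2$ from $\Delta\phi=0$ to a square-root cusp at $\Delta\phi=R$, and then falls as $1/\Delta\phi$. Higher orders will round the cusp.

Here $R$ is the smallest allowed distance between photon and jet. On the near side, only bins that reach below $\Delta\phi=R$ depend on it. The treatment of photon-jet overlap is therefore a possible cause of the mismatch that Ref.~\cite{JSproc} found in its first bin. We have not tested this.

For $x\gg1$ no angular expansion is needed. The photon is then soft relative to the dijet, the regime responsible for giant $K$-factors in boson-jet production \cite{Rubin}. Up to corrections of order $1/x$ at fixed $Y$, Low's theorem \cite{Low} gives
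\[
|M_3|^2=-4\pi\alpha J^2|M_2|^2,\qquad J^\mu=\sum_i q_i\,\frac{p_i^\mu}{p_i\cdot p_\gamma},
\]
with $q_i=Q_i$ for outgoing and $q_i=-Q_i$ for incoming partons. Let parton $a$ move toward positive rapidity, and place the outgoing partons at $\phi_1=0$ and $\phi_2=\pi$. Define
\[
A_i=\tfrac12\,[\eta-y_i+i(\Delta\phi-\phi_i)],\qquad C_i=\coth A_i\quad(i=1,2),\qquad C_a=-1,\quad C_b=1 .
\]
From $2|\sinh A_i|^2=\cosh(\eta-y_i)-\cos(\Delta\phi-\phi_i)$ one finds
\[
|C_i-C_l|^2=\frac{2k^2\,p_i\cdot p_l}{(p_i\cdot p_\gamma)(p_l\cdot p_\gamma)} .
\]
Since $\sum_iq_i=0$, it follows that $-k^2J^2=|\sum_iq_iC_i|^2$. This factor does not depend on $E$ and passes through the energy-loss integral. For $R<\Delta\phi<\pi-R$, adding the two signs of the azimuth,
\begin{gather}
\frac{d\sigma}{dk\,dp\,d\Delta\phi}=\frac{2\alpha}{\pi^2k}\sum_BF_B(\Delta\phi)\int dE\,P_B(p|E)\,\frac{d\sigma_B}{dE},\label{eq:soft}\\
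F_B=\frac14\int_{-Y}^{Y}d\eta\,\big|Q_a-Q_b+Q_1C_1+Q_2C_2\big|^2 .\nonumber
\end{gather}
At the remaining angles one removes the cones from the $\eta$ integral. The large-$x$ yield is thus a weighted, quenched dijet spectrum for any azimuthal cut.

To evaluate $F_B$, use $C_i\bar C_l=1+(C_i-\bar C_l)\coth(\bar A_l-A_i)$ and note that $\bar A_l-A_i$ does not depend on $\eta$. Let $L_i=\int_{-Y}^Yd\eta\,C_i=2[\ln\sinh A_i]_{-Y}^{Y}$, with the logarithm continuous in $\eta$. Using $Q_1+Q_2=Q_a+Q_b$,
\begin{equation}
F_B=Y(Q_a^2+Q_b^2)+\frac{Q_a-Q_b}{2}\sum_{i=1,2}Q_i\,{\rm Re}\,L_i+\frac14\sum_{i,l=1,2}Q_iQ_l\,(L_i-\bar L_l)\coth(\bar A_l-A_i).
\end{equation}
This holds for any acceptance. For a wide one, $L_1=-2y_1+2i(\Delta\phi-\pi)$ and $L_2=-2y_2+2i\Delta\phi$, up to terms of order $e^{-(Y-|y_i|)}$. With $\Delta y=y_1-y_2$ we obtain
\begin{align}
F_B={}&Y(Q_a^2+Q_b^2)-(Q_a-Q_b)(Q_1y_1+Q_2y_2)+\big[Q_1^2(\pi-\Delta\phi)-Q_2^2\,\Delta\phi\big]\cot\Delta\phi\nonumber\\
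&-Q_1Q_2\,\frac{\Delta y\,\sinh\Delta y+(\pi-2\Delta\phi)\sin2\Delta\phi}{\cosh\Delta y+\cos2\Delta\phi}.
\label{eq:F}
\end{align}
As a check, a single outgoing charge gives the shape $(\pi-\Delta\phi)\cot\Delta\phi$. For $gg\to q\bar q$ at $\Delta y=0$ one gets $Q_1^2(\pi-2\Delta\phi)/(\sin\Delta\phi\cos\Delta\phi)$. Both agree with the corresponding soft-gluon dipoles in Ref.~\cite{Hatta}.

Equation~(\ref{eq:F}) also indicates the size of the remainder in Eq.~(\ref{eq:tail}). For $qg\to qg$ with the quark as partner at $y_2=0$, it gives $F_B=e_q^2\,[\pi/\delta+Y-1+O(\delta)]$. With $Y=2.37$ and $R=0.3$, the constant adds about $18\%$ to the pole term in the window $\delta<\pi/8$. Events in which the quark is the observed jet add a similar amount.

Every term of Eq.~(\ref{eq:F}) except the cotangent term is even under $\Delta\phi\to\pi-\Delta\phi$. Therefore
\begin{equation}
F_B(\Delta\phi)-F_B(\pi-\Delta\phi)=\pi\,(Q_1^2-Q_2^2)\cot\Delta\phi .
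\label{eq:odd}
\end{equation}
The incoming charges, the rapidities and all interference terms have dropped out.

Suppose now that the energy loss depends on $B$ only through whether the jet is a quark or a gluon, and that the jet acceptance treats both partons alike. Each dijet enters the sum twice, once for each choice of observed jet. For two quarks or two gluons these entries cancel in Eq.~(\ref{eq:odd}), and only $qg\to qg$ survives. Let $\Sigma_{qg}(E)$ be the $e_q^2$-weighted spectrum of that channel, including antiquarks, and define
\[
{\cal R}_f(p)=\frac{1}{\Sigma_{qg}(p)}\int dE\,P_f(p|E)\,\Sigma_{qg}(E),\qquad f=q,g .
\]
Then
\begin{equation}
\left.\frac{d\sigma}{dk\,dp\,d\Delta\phi}\right|_{\Delta\phi}-\left.\frac{d\sigma}{dk\,dp\,d\Delta\phi}\right|_{\pi-\Delta\phi}
=\frac{2\alpha}{\pi k}\,\cot\Delta\phi\;\Sigma_{qg}(p)\,\big[{\cal R}_q(p)-{\cal R}_g(p)\big].
\label{eq:asym}
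\end{equation}
In $p-p$ collisions at this order, a very hard jet is equally likely to lie on either side of the photon. The same holds in any medium that treats quarks and gluons alike. If gluons are suppressed more, the jet prefers the photon's side, with a fixed cotangent shape. Both suppression factors refer to the same initial spectrum, so their difference is free of the spectral-slope bias that affects comparisons of photon-tagged and inclusive jets \cite{ATLASraa}.

Equation~(\ref{eq:asym}) is asymptotic in $x$ and is not expected to be accurate at $x\lesssim2$. Beyond leading order, radiation out of the jet cone also produces an asymmetry in $p-p$ collisions, which must serve as the baseline. Such corrections, and the azimuthal broadening from soft gluons \cite{Chen}, are not included in any of the results above.

\begin{thebibliography}{99}
\bibitem{Wang} X.-N.~Wang, Z.~Huang, I.~Sarcevic, Phys. Rev. Lett. \textbf{77}, 231 (1996)
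\bibitem{CMS} CMS Collaboration, Phys. Lett. B \textbf{785}, 14 (2018), arXiv:1711.09738
\bibitem{ATLAS} ATLAS Collaboration, Phys. Lett. B \textbf{789}, 167 (2019), arXiv:1809.07280
\bibitem{ATLAS2j} ATLAS Collaboration, arXiv:2606.17760
\bibitem{JSproc} C.~Sirimanna (for the JETSCAPE Collaboration), arXiv:2507.00905
\bibitem{JSlong} C.~Sirimanna et al. (JETSCAPE Collaboration), arXiv:2412.19738
\bibitem{Zhang} H.~Zhang, J.F.~Owens, E.~Wang, X.-N.~Wang, Phys. Rev. Lett. \textbf{103}, 032302 (2009), arXiv:0902.4000
\bibitem{Qin} G.-Y.~Qin, J.~Ruppert, C.~Gale, S.~Jeon, G.D.~Moore, Phys. Rev. C \textbf{80}, 054909 (2009), arXiv:0906.3280
\bibitem{Belghobsi} Z.~Belghobsi et al., Phys. Rev. D \textbf{79}, 114024 (2009), arXiv:0903.4834
\bibitem{NNLO} X.~Chen et al., arXiv:2205.01516
\bibitem{Dai} W.~Dai, I.~Vitev, B.-W.~Zhang, Phys. Rev. Lett. \textbf{110}, 142001 (2013), arXiv:1207.5177
\bibitem{Chen} L.~Chen et al., Nucl. Phys. B \textbf{933}, 306 (2018), arXiv:1803.10533
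\bibitem{GV} L.E.~Gordon, W.~Vogelsang, Phys. Rev. D \textbf{50}, 1901 (1994)
\bibitem{Catani} S.~Catani, M.~Fontannaz, J.-Ph.~Guillet, E.~Pilon, JHEP \textbf{05}, 028 (2002), arXiv:hep-ph/0204023
\bibitem{Becher} T.~Becher, S.~Favrod, X.~Xu, arXiv:2208.01554
\bibitem{Low} F.E.~Low, Phys. Rev. \textbf{110}, 974 (1958)
\bibitem{BDMS} R.~Baier, Yu.L.~Dokshitzer, A.H.~Mueller, D.~Schiff, JHEP \textbf{09}, 033 (2001)
\bibitem{Hatta} Y.~Hatta, B.-W.~Xiao, F.~Yuan, J.~Zhou, Phys. Rev. D \textbf{104}, 054037 (2021), arXiv:2106.05307
\bibitem{Owens} J.F.~Owens, Rev. Mod. Phys. \textbf{59}, 465 (1987)
\bibitem{LiebLoss} E.H.~Lieb, M.~Loss, \textit{Analysis}, 2nd edn. (AMS, 2001), Theorem 1.14
\bibitem{Brewer} J.~Brewer, J.G.~Milhano, J.~Thaler, Phys. Rev. Lett. \textbf{122}, 222301 (2019), arXiv:1812.05111
\bibitem{Rubin} M.~Rubin, G.P.~Salam, S.~Sapeta, JHEP \textbf{09}, 084 (2010)
\bibitem{ATLASraa} ATLAS Collaboration, Phys. Lett. B \textbf{846}, 138154 (2023), arXiv:2303.10090
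\end{thebibliography}

\end{document}
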